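\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Random simplices in convex bodies]{Limit theorems for random simplices in arbitrary high-dimensional convex bodies}
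\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r\le n$ and consider the simplex spanned by $r+1$ independent points with a common log-concave density on $\R^n$, for instance uniform points in a convex body. We prove that its log-volume is asymptotically normal whenever $r\to\infty$, with no further assumption. For isotropic densities, and for all densities if $r=n$, we obtain an Edgeworth expansion and a Berry--Esseen bound that is optimal in every regime of $r$ and $n$. For example, if $r=n$, the Kolmogorov distance to the normal law is asymptotic to $\frac{8\zeta(2)+7\zeta(3)}{24\sqrt\pi}(\log n)^{-3/2}$ for every sequence of convex bodies. Log-normal limit theorems, moderate deviations and local mod-Gaussian convergence are also derived.
\end{abstract}

\maketitle

\section{Introduction}

The volume $\cV_{n,r}$ of the convex hull of $r+1\le n+1$ independent random points in $\R^n$ is a classical object of stochastic geometry. Grote, Kabluchko and Th\"ale \cite{GKT} described its fluctuations when $r$ and $n$ grow together and the points have a Gaussian, Beta or spherical distribution. Their central result is a Berry--Esseen bound for $\log\cV_{n,r}$ in the regimes $r=o(n)$, $r\sim\alpha n$ and $n-r=o(n)$. In the last regime its order is $(\log\frac n{n-r+1})^{-1/2}$. The proofs, like those of Eichelsbacher and Knichel \cite{EK}, rest on exact formulas for all moments of the volume.

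Later work has gone in two directions. The first keeps the rotational symmetry and fixes one vertex at the origin. Heiny, Johnston and Prochno \cite{HJP} treated rotationally invariant laws and obtained the rate $(\log n)^{-3/2}$ for the Gaussian determinant, and Zhao \cite{Zhao} found sharp Berry--Esseen asymptotics in the spherical case. Gusakova, Heiny and Th\"ale \cite{GHT} and Shan and Li \cite{SL} allowed elliptical laws, provided that $r\sim\alpha n$ and the covariance is close to a multiple of the identity. The second direction assumes independent coordinates. Alonso-Guti\'errez et al.\ \cite{ABG} deduced central limit theorems for $r=n$, for product measures and for pinned simplices in $\ell_p$-balls, from the logarithmic law for random determinants \cite{NV}; see also \cite{BPZ}. Recently, Liu, Shao, Shi and Xu \cite{LSSX} reached the order $(\log n)^{-3/2}$ for square matrices whose entries are independent with bounded fourth moments and bounded densities.

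A general convex body has neither symmetry nor independent coordinates, and we know of no earlier central limit theorem for this situation. Here we treat all log-concave densities and all regimes. We show that $r\to\infty$ alone implies asymptotic normality, whatever the covariance matrix. For isotropic densities we show that the worst-case Kolmogorov distance between the standardized log-volume and the normal law has the exact order
\begin{equation}\label{eq:rate}
\eps_{n,r}:=\Big(\frac1{\sqrt r}+\frac1{n-r+1}\Big)\Big(\log\frac{2n}{n-r+1}\Big)^{-3/2}.
\end{equation}
Thus, for $n-r=o(n)$, the bound of \cite{GKT} is improved in order and at the same time extended to every isotropic convex body. For $r=n$ isotropy is no restriction, and even the leading constant is universal.

Our starting point is a martingale version of Girko's method of perpendiculars, which also underlies \cite{BPZ,GHT,NV}. Independence of coordinates is replaced by the Kannan--Lov\'asz--Simonovits inequality, proved in the recent preprints \cite{BKL,BK}. The main new step is to show that the normal space of the sample behaves, on polynomials, like a uniformly random subspace. This is in the spirit of the central limit theorem for convex bodies \cite{Klartag}, except that the subspace is generated by the measure itself.

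The paper is organized as follows. Section 2 introduces the model and a product representation of the volume. Section 3 contains the central limit theorem for arbitrary covariance, and Section 4 the optimal Berry--Esseen bound. Mod-Gaussian convergence, moderate deviations and the universal constant are the subject of Section 5.

\section{Model, volumes and product representations}

\subsection{The log-concave model}
Let $X$ be a random vector in $\R^n$ with a log-concave density. We assume that $X$ is isotropic, that is, centred with identity covariance, and we let $X',X_1,X_2,\ldots$ be independent copies. Up to a rigid motion, every log-concave density is that of some $\Sigma^{1/2}X$ with $\Sigma=\diag(\lambda_1,\ldots,\lambda_n)$ and $\lambda_a>0$. For $1\le r\le n$ let $\cV_{n,r}$ be the $r$-volume of the simplex with vertices $\Sigma^{1/2}X_1,\ldots,\Sigma^{1/2}X_{r+1}$, and put
$$
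\cL_{n,r}=\log(r!\cV_{n,r}),\quad W=\cV_{n,r}^2/\E\cV_{n,r}^2,\quad N=n+1,\quad R=r+1,\quad d=n-r.
$$
We lift $X$ to $Z=(X,1)\in\R^N$. Then $U=ZZ^{\top}-I$ is centred. The symbols $Z',Z_i,U',U_i$ are defined in the same way.

For matrices and tensors, $\|\cdot\|$ is the Hilbert--Schmidt norm. We write $\E_Z$ and $\|\cdot\|_Z$ for the expectation and the $L^2$-norm in $Z$ alone, and $(R)_l=R(R-1)\cdots(R-l+1)$. The constants $c,C>0$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, are absolute, apart from a possible dependence on a fixed degree or order of moments. Finally, $A\prec a$ means that $\|A\|_p\le C_pa$ for all $p<\infty$. By H\"older's inequality such bounds can be multiplied.

We use the following known results.
\begin{itemize}
\item[(A)] One has $\Var f(X)\lesssim\E|\nabla f(X)|^2$ for locally Lipschitz $f$; see \cite{BKL,BK}.
\item[(B)] A polynomial $q$ of degree at most $4$ in a log-concave vector satisfies $q\prec\|q\|_1$. If the degree is at most $2$, then $\P(|q|<\eps\|q\|_1)\lesssim\sqrt\eps$ and $|\E e^{\ii tq}|\lesssim(t^2\Var q)^{-1/4}$. See \cite{CW} and \cite[Theorems 1.2, 1.3 and 5.1]{Kosov}.
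\item[(C)] An isotropic log-concave density $f$ on $\R^m$ satisfies $f(x)\ge e^{-Cm}\sup f$ for $|x|\le c$; see \cite[Theorem 5.14]{LV}.
\item[(D)] By (A) and \cite{CFP}, $X$ has a Stein kernel, that is, a matrix $\mathsf T=\mathsf T(X)$ with $\E[Xf(X)]=\E[\mathsf T\nabla f(X)]$ for smooth $f$ with $f,\nabla f\in L^2$, such that $\E\|\mathsf T\|^2\lesssim n$.
\end{itemize}
By (A), (B) and duality, for a matrix $B$ and a function $f$ of $X$,
\begin{equation}\label{eq:quad}
|\ip{B,U}|+|\nabla\ip{B,U}|\prec\|B\|,\qquad\|\E[fU]\|\lesssim\|f\|_2.
\end{equation}
Consequently, $\|\ip{B,U_1\otimes\cdots\otimes U_l}\|_2\le C^l\|B\|$ for tensors $B$. Likewise, if $\mathcal A$ is a linear map on matrices, the kernel $\ip{\mathcal AU,U'}$ has operator norm $O(\|\mathcal A\|_\op)$ on $L^2$. If $1+\xi$ is a non-negative quadratic polynomial in $X$ with $\E\xi=0$ and $\E\xi^2=v$, then (B) and Taylor's formula give
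\begin{equation}\label{eq:taylor}
\P(|\xi|>\tfrac12)\le C_pv^p,\qquad\log(1+\xi)-\xi\prec v,\qquad\log(1+\xi)-\xi+\tfrac12\xi^2\prec v^{3/2}.
\end{equation}

\begin{lemma}\label{lem:quad}
Let $A$ be an $n\times n$ matrix with $0\le A\le I$. Put $\alpha=\|A\|_\op$, $T=\|A\|^2$ and $q_A=\ip{AX,X'}^2-|AX|^2-|AX'|^2+T$. Then
$$
\Var\ip{AX,X}\gtrsim\alpha^2,\qquad\E[\ip{AX,X'}q_A]=O(\alpha T),\qquad\E q_A^2=2T^2+O(\alpha T).
$$
\end{lemma}

\begin{proof}
We may take $A=\diag(\pi_a)$ with $\pi_1=\alpha$. In this proof subscripts denote coordinates. Let $s^2=\Var\ip{AX,X}$. By Chebyshev's inequality, the two convex sets $\{\pm x_1\ge c,\ \ip{Ax,x}\le\tr A+Cs\}$ have probability at least $c$. By log-concavity, so does their Minkowski average. On that set $\ip{Ax,x}\le\tr A+Cs-c^2\alpha$ by the parallelogram law. Chebyshev's inequality now gives $\alpha\lesssim s$.

Let $\mathsf k_3,\mathsf k_4$ be the cumulant tensors of $X$. By \eqref{eq:quad}, $\|\mathsf k_3(a,\cdot)\|\lesssim1$ for each index $a$. For a symmetric $3$-tensor $B$, the polynomial $H=\ip{B,X^{\otimes3}}-3\sum_{b,c}B_{bbc}X_c$ has partial derivatives $3\ip{B(c,\cdot),XX^\top-I}$, so $\Var H\lesssim\|B\|^2$. As $\E[X_aH]=\ip{\mathsf k_4(a,\cdot),B}$, also $\|\mathsf k_4(a,\cdot)\|\lesssim1$. The arithmetic-geometric mean inequality yields
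$$
\ip{\mathsf k_l,A^{\otimes l}\mathsf k_l}\le\sum_a\pi_a^l\|\mathsf k_l(a,\cdot)\|^2\lesssim\alpha T,\qquad l=3,4.
$$
For $l=3$ the left-hand side equals $\E[\ip{AX,X'}q_A]$. For $l=4$ we get, with a standard Gaussian vector $G$,
$$
\E\ip{AX,X'}^4=6\E|AX|^4-3\E|AG|^4+O(\alpha T)=3T^2+O(\alpha T).
$$
It remains to note that $\E q_A^2=\Var\ip{AX,X'}^2-2\Var|AX|^2$.
\end{proof}

\subsection{A product representation for the volume}
Let $\cS\subset\{1,\ldots,N\}$ consist of $N$ and of an $r$-subset $J$ of $\{1,\ldots,n\}$, drawn with probability proportional to $\prod_{a\in J}\lambda_a$. This is rejective sampling in the sense of H\'ajek \cite{Hajek}. Newton's inequalities show that the events $\{a\in\cS\}$ are pairwise negatively correlated. Conditioning on one of them gives a law of the same type, so that
\begin{equation}\label{eq:neg}
\P(I\subset\cS)\le\prod_{a\in I}\P(a\in\cS).
\end{equation}
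Let $\cF_k=\sigma(X_1,\ldots,X_k)$ and $M_k=\E[W|\cF_k]$. By the Cauchy--Binet formula,
$$
(r!\cV_{n,r})^2=\sum_{|J|=r}\Big(\prod_{a\in J}\lambda_a\Big)\det{}^2(Z_{i,a})_{i\le R,\,a\in J\cup\{N\}}.
$$
We integrate out one row at a time. This gives $\E(r!\cV_{n,r})^2=R!\,e_r(\lambda)$, where $e_r$ is the elementary symmetric polynomial, and
\begin{equation}\label{eq:CB}
M_l=\frac1{(R)_l}\sum_{|I|=l}\P(I\subset\cS)\det{}^2(Z_{i,a})_{i\le l,\,a\in I}.
\end{equation}
Define $\cF_k$-measurable functions $\xi_k$ and $g_k$ by
$$
\frac{M_{k+1}}{M_k}=1+\xi_k(Z_{k+1}),\qquad
\frac{M_{k+2}}{M_k}=(1+\xi_k(Z_{k+1}))(1+\xi_k(Z_{k+2}))+g_k(Z_{k+2},Z_{k+1}).
$$
They are centred in each argument and depend symmetrically on $X_1,\ldots,X_k$. We abbreviate $\xi_k=\xi_k(Z)$ and $v_k=\E_Z\xi_k^2$. By definition,
\begin{equation}\label{eq:prod}
W=\prod_{k=0}^r(1+\xi_k(Z_{k+1})),\qquad\xi_{k+1}=\xi_k+\frac{g_k(Z,Z_{k+1})}{1+\xi_k(Z_{k+1})}.
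\end{equation}

\begin{proposition}[Structure of the factors]\label{prop:rep}
Let $m=R-k$. There are an $\cF_k$-measurable orthonormal basis of $\R^N$ and $\cF_k$-measurable numbers $\pi_a\in[0,1]$ and $c_{ab}=c_{ba}\in[0,\pi_a\pi_b]$, with $\sum_a\pi_a=m$, $c_{aa}=0$ and $\sum_bc_{ab}=\pi_a(1-\pi_a)$, such that the following holds in this basis. With $K=K_k=\diag(\pi_a)$ we have $1+\xi_k=\ip{KZ,Z}/m$, and, if $m\ge2$,
\begin{align}
m(m-1)g_k(Z,Z')&=\frac{\ip{K,U}\ip{K,U'}}m-\tr(KUKU')-\sum_{a,b}c_{ab}(U_{aa}U'_{bb}-U_{ab}U'_{ab}),\label{eq:g}\\
K_{k+1}&=K-\frac{Kzz^\top K+Q}{\ip{Kz,z}}.\label{eq:K}
\end{align}
Here $z=Z_{k+1}$ and $\ip{Qx,x}=\sum_{a<b}c_{ab}(x_az_b-x_bz_a)^2$. In particular, $v_k\lesssim\|K_k\|^2/m^2\le1/m$.
\end{proposition}

\begin{proof}
For $k=0$ take $\pi_a=\P(a\in\cS)$ and $c_{ab}=\pi_a\pi_b-\P(a,b\in\cS)$ for $a\ne b$. Then \eqref{eq:CB} gives the formula for $\xi_0$. With $z=Z_1$ and $x=Z_2$ it also gives
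$$
m(m-1)M_2=\ip{Kx,x}\ip{Kz,z}-\ip{Kx,z}^2-\ip{Qx,x},
$$
which implies \eqref{eq:K}. The function $g_0(Z,Z')$ is bilinear in $(ZZ^\top,Z'Z'^\top)$ and centred in each argument. Hence these matrices may be replaced by $(U,U')$, and \eqref{eq:g} follows.

For $k\ge1$, the squared distance of $\Sigma^{1/2}X$ from the affine hull of the first $k$ vertices has the form $\ip{AZ,Z}$ with $A\ge0$. Given $\cF_k$, the variable $W$ is proportional to $\det(\ip{AZ_i,Z_l})_{k<i,l\le R}$. So, in an eigenbasis of $A$, the ratio $M_{k+l}/M_k$ has the form \eqref{eq:CB}, with a rejective sample of size $m$ weighted by the eigenvalues of $A$. The same argument applies.
\end{proof}

\section{Central limit theorems for arbitrary covariance}

Let $A_0=\diag(\P(a\in\cS))_{a\le n}$ and put
\begin{equation}\label{eq:sigma}
T=\|A_0\|^2\le r,\qquad\vartheta=\Var\ip{A_0X,X},\qquad\sigma^2=\frac\vartheta R+2\log\frac R{R-T}-\frac{2rT}{R^2}.
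\end{equation}
If $\Sigma=I$, then $A_0=\frac rnI$ and $T=r^2/n$. Let $\mathcal N$ be a standard Gaussian random variable.

\begin{theorem}[Central limit theorem for the log-volume]\label{thm:clt}
For every sequence of log-concave densities on $\R^n$ and every sequence $r\le n$ with $r\to\infty$,
$$
\frac{2\cL_{n,r}-\log\big((r+1)!\,e_r(\lambda)\big)+\sigma^2/2}{\sigma}\overset d\longrightarrow\mathcal N.
$$
\end{theorem}

Since $\vartheta\lesssim T$, we have $\sigma\to0$ precisely when $T=o(r)$. Exponentiating gives the general form of the phase transition found in \cite{GKT}.

\begin{corollary}[Limit theorem for the volume]
Let $r\to\infty$. If $T=o(r)$, then $2(\sqrt W-1)/\sigma\overset d\to\mathcal N$. If $\sigma\to\sigma_0\in(0,\infty)$, then $\sqrt W\overset d\to\exp(\sigma_0\mathcal N/2-\sigma_0^2/4)$.
\end{corollary}

We prepare the proof with two lemmas. Let $W=1+\sum_{l\ge1}\sum_{|I|=l}h_l(X_i:i\in I)$ be the Hoeffding decomposition. Write $H$ for the integral operator with kernel $h_2$, and put $\varsigma^2=\vartheta/R+(2T+T^2)/R^2$.

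\begin{lemma}\label{lem:hoeff}
For large $r$ we have $R\|h_1\|_2^2+\binom R2\|h_2\|_2^2\gtrsim\varsigma^2$. If $r\to\infty$ and $T=o(r)$, then
$$
R\|h_1\|_2^2+\binom R2\|h_2\|_2^2\sim\varsigma^2,\qquad R\|H\|_\op=o(\varsigma),\qquad\sum_{l\ge3}\binom Rl\|h_l\|_2^2=o(\varsigma^2).
$$
\end{lemma}

\begin{proof}
Let $\alpha=\|A_0\|_\op$, so that $\alpha^2\lesssim\vartheta\lesssim T$ by Lemma \ref{lem:quad} and \eqref{eq:quad}. We have $R\|h_1\|_2^2=\vartheta/R$. Since $h_2=g_0+h_1\otimes h_1$, formula \eqref{eq:g} reads
$$
R(R-1)h_2=\ip{K_0,U}\ip{K_0,U'}-\big(2\ip{A_0X,X'}+q_{A_0}\big)-\sum_{a,b\le n}c_{ab}(U_{aa}U'_{bb}-U_{ab}U'_{ab}).
$$
The three kernels have operator norms $\vartheta$, $O(\alpha)$ and $O(\alpha)$. Thus $R\|H\|_\op\lesssim\varsigma\sqrt{(1+T)/R}$. By Lemma \ref{lem:quad} and the bound $\sum c_{ab}^2\le\alpha T$,
$$
R(R-1)\|h_2\|_2=\sqrt{4T+2T^2}+O(\vartheta+\sqrt{\alpha T}).
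$$
Moreover, $\vartheta^2/R^2\lesssim(T/R)(\vartheta/R)$ and $\alpha T/R^2\lesssim R^{-1/2}\varsigma^2$. This proves the claims on $h_1$ and $h_2$.

By \eqref{eq:CB}, $h_l=\ip{B_l,U_1\otimes\cdots\otimes U_l}$, where $B_l=(R)_l^{-1}\sum_I\P(I\subset\cS)a_Ia_I^\top$ with orthogonal antisymmetric tensors $a_I$ of squared norm $l!$. By \eqref{eq:neg}, $\sum_I\P(I\subset\cS)^2\le(T^l+lT^{l-1})/l!$. As $(R)_l\ge(R/e)^l$, we obtain $\binom Rl\|h_l\|_2^2\le C^lT^{l-1}(1+T)R^{-l}$. Summing over $l\ge3$ completes the proof.
\end{proof}

For larger $T$ we follow the factors one at a time. Index them by the number $m$ of remaining points, and put $t_m=\|K_{R-m}\|^2$, $V_m=v_{R-m}$ and $d_0=R^2/t_R-R\ge0$. The number $d_0$ acts as an effective codimension.

\begin{lemma}\label{lem:chain}
For $1\le m\le m'\le R$,
$$
\Big\|t_m-\frac{m^2}{m+d_0}\Big\|_2\lesssim1,\qquad\E\Big|V_m-V_R-\frac2{m+d_0}+\frac2{R+d_0}\Big|\lesssim m^{-3/2},\qquad\E t_m\lesssim\frac m{m'}\E t_{m'}.
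$$
\end{lemma}

\begin{proof}
Let $m\ge2$, condition on $\cF_{R-m}$, and use the notation of Proposition \ref{prop:rep}. Put $D=D_m=m-t_m$ and
$$
s=\ip{Kz,z},\qquad y=\sum_a\pi_a(1-\pi_a)z_a^2,\qquad q=\sum_{a,b}c_{ab}(\pi_a-\pi_b)z_b^2.
$$
Then $|Kz|^2=s-y$ and $\ip{K^3z,z}+\tr KQ=s-y+q$. Squaring \eqref{eq:K} therefore gives
$$
D_{m-1}=D+\frac{2q}s-\frac{y^2+2\ip{QKz,Kz}+\|Q\|^2}{s^2}.
$$
By \eqref{eq:quad}, $s-m\prec\sqrt m$, and both $q$ and $y-sD/m$ are centred and $\prec\sqrt D$. By Minkowski's inequality, $\ip{QKz,Kz}\prec D$ and $\|Q\|^2\prec D$. The event $\{s<m/2\}$ is negligible by \eqref{eq:taylor}. Hence $D_{m-1}$ equals $D-D^2/m^2$, plus a centred term $\prec\sqrt D/m$, plus a remainder $\prec\sqrt{1+D}\,m^{-3/2}$.

The numbers $\bar D_m=md_0/(m+d_0)$ satisfy $\bar D_{m-1}=\bar D_m-\bar D_m^2/m^2+O(\bar D_m^{1/2}m^{-3/2})$ and $\bar D_R=D_R$. For $\epsilon_m=D_m-\bar D_m$ it follows that
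$$
\E[\epsilon_{m-1}^2|\cF_{R-m}]\le\Big(1-\frac{\bar D_m}{m^2}\Big)\epsilon_m^2+C(1+|\epsilon_m|)\sqrt{1+D_m+\bar D_m}\;m^{-3/2}.
$$
For $m>d_0$ the last term is at most $C(1+\epsilon_m^2)\sqrt{1+d_0}\,m^{-3/2}$, and $\sum_{m>d_0}\sqrt{1+d_0}\,m^{-3/2}\lesssim1$. For $m\le d_0$ we have $\bar D_m\ge m/2$, and the right-hand side is at most $(1-\frac1{4m})\epsilon_m^2+C/m$. So $\E\epsilon_m^2\lesssim1$ throughout, which is the first claim.

By \eqref{eq:g}, the kernel $g=g_{R-m}$ has operator norm $O(m^{-2})$. The first and third terms in \eqref{eq:g} have $L^2$-norm $O(\sqrt m)$. The second is, up to sign, $\ip{KZ,Z'}^2$ centred in both arguments. If $A$ is the compression of $K$ to $\R^n$, then $\ip{KZ,Z'}-\ip{AX,X'}\prec1$ and $\|A\|^2=t_m+O(1)$. Thus Lemma \ref{lem:quad} gives $\|g\|_2^2=2t_m^2/m^4+O(m^{-5/2})$. By \eqref{eq:prod}, with $\xi=\xi_{R-m}$,
$$
V_{m-1}-V_m=\frac{2\E_Z[\xi(Z)g(Z,z)]}{1+\xi(z)}+\frac{\|g(Z,z)\|_Z^2}{(1+\xi(z))^2}.
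$$
The numerators are $\prec m^{-5/2}$ and $\prec m^{-2}$, respectively. So $V_{m-1}-V_m$ equals $2t_m^2/m^4$, plus a martingale difference $\prec m^{-2}$, plus a remainder $\prec m^{-5/2}$. The first claim gives $\E|t_m^2/m^4-(m+d_0)^{-2}|\lesssim m^{-3}$. Summation proves the second claim.

Finally, $0\le K_{k+1}\le K_k$ implies $t_{m-1}\le\tr K_kK_{k+1}=t_m-p/s$, where $p=s-y+q$ is a non-negative quadratic form with mean $t_m$. Since $1/s\ge(2m-s)/m^2$, the conditional mean of $t_{m-1}$ is at most $t_m(1-m^{-1}+Cm^{-3/2})$. This gives the third claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
We must show that $(\log W+\sigma^2/2)/\sigma\overset d\to\mathcal N$. Passing to subsequences, we may assume that $T/R\to t\in[0,1]$.

Let $t=0$, so that $\sigma\sim\varsigma\to0$. By Lemma \ref{lem:hoeff} it suffices to prove that $\varsigma^{-1}\sum_kY_k\overset d\to\mathcal N$ for the martingale differences $Y_k=h_1(X_k)+\sum_{i<k}h_2(X_i,X_k)$. We argue as Hall \cite{Hall} does. By (B), $\sum_k\E Y_k^4\lesssim\varsigma^4/R$. Expanding the square gives
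$$
\Var\E[Y_k^2|\cF_{k-1}]\lesssim R\|Hh_1\|_2^2+R\|h_2\|_4^4+R^2\|H\|_\op^2\|h_2\|_2^2=o(\varsigma^4/R^2).
$$
So the martingale central limit theorem \cite{HH} applies.

Let $t>0$. We have $t_R=T+1$, $V_R=\vartheta/R^2$ and $1+d_0\asymp R-T$, with constants depending on $t$. Hence
$$
\sum_{m=1}^R\Big(V_R+\frac2{m+d_0}-\frac2{R+d_0}\Big)=\sigma^2+O\Big(\frac1{R-T}\Big).
$$
By Lemma \ref{lem:chain} and $V_m\lesssim1/m$, the quantity
\begin{equation}\label{eq:err}
\E\Big|\sum_mV_m-\sigma^2\Big|+\sum_m\E V_m^{3/2}
\end{equation}
is bounded. If $t=1$, then $\sigma\to\infty$. If $t<1$, then $\sigma\asymp1$ and $d_0\asymp R$. In this case Lemma \ref{lem:chain} with $m'=\lfloor\sqrt R\rfloor$ gives $\E V_m\lesssim1/(mm')$ for $m\le m'$, and so \eqref{eq:err} tends to zero.

In both cases the martingale central limit theorem yields $\sigma^{-1}\sum_k\xi_k(Z_{k+1})\overset d\to\mathcal N$. By \eqref{eq:taylor} and (B), the difference $\log W-\sum_k\xi_k(Z_{k+1})+\frac12\sum_kv_k$ has $L^1$-norm $\lesssim\sum\E V_m^{3/2}+(\sum\E V_m^2)^{1/2}=o(\sigma)$. The theorem follows.
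\end{proof}

\section{Berry--Esseen bounds and Edgeworth expansions}

\subsection{The optimal bound for the log-volume}
From now on $\Sigma=I$. For $r=n$ this is no restriction, since $\Sigma$ only shifts $\cL_{n,n}$. Let $F_{n,r}$ be the distribution function of $(\cL_{n,r}-\E\cL_{n,r})/\sqrt{\Var\cL_{n,r}}$, let $\kappa$ be the third moment of this variable, and let $\Phi$ be the standard normal distribution function. Recall $\eps_{n,r}$ from \eqref{eq:rate}.

\begin{theorem}[Berry--Esseen bound for the log-volume]\label{thm:be}
There are absolute constants $c,C,r_0>0$ with the following properties.
\begin{itemize}
\item[(a)] For every isotropic log-concave density on $\R^n$ and all $1\le r\le n$,
$$
\sup_x|F_{n,r}(x)-\Phi(x)|\le C\eps_{n,r}.
$$
\item[(b)] If moreover $r\ge r_0$, then $|\kappa|\le C\eps_{n,r}$ and
$$
\sup_x\Big|F_{n,r}(x)-\Phi(x)-\frac\kappa6(1-x^2)\Phi'(x)\Big|\le\frac{C\eps_{n,r}}{\sqrt{\log r}}.
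$$
\item[(c)] For all $r_0\le r\le n$ there is an isotropic log-concave density on $\R^n$ for which $\sup_x|F_{n,r}(x)-\Phi(x)|\ge c\,\eps_{n,r}$.
\end{itemize}
\end{theorem}

\begin{remark}
Optimality refers to the whole class. Particular models converge faster when $n-r$ is much larger than $\sqrt r$; for instance, the Gaussian model has rate $(rn)^{-1/2}$ when $r\le\alpha n$, $\alpha<1$ \cite{GKT}. The spherical model and the Beta models with $\nu<2$ from \cite{GKT} are not log-concave and are not covered here. For non-isotropic densities with $r<n$ we prove only Theorem \ref{thm:clt}, and the optimal rate remains open.
\end{remark}

We shall show that the conditional law of the $k$th factor in \eqref{eq:prod} hardly depends on $\cF_k$. Let $P_k$ be the orthogonal projection of $\R^N$ onto $\{Z_1,\ldots,Z_k\}^\perp$. Throughout, $j=N-k$ is its rank, so $j$ runs from $N$ down to $d+1$ as $k$ runs from $0$ to $r$. We put
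$$
\theta=\Var|X|^2\lesssim n,\qquad\tau=\E(|X|^2-n)^3=O(n^{3/2}),\qquad\ell_j=\frac{rj}n,\qquad u_j=\frac\theta{n^2}+\frac{\ell_j}{j^2}+\frac1{j\ell_j}.
$$
Then $1\le\ell_j\le\min(j,2r)$ and $j^{-3/2}\le u_j\lesssim1/j$. If $r>n/2$, then $\ell_j\asymp j$ and $u_j\asymp1/j$. If $r\le n/2$, then $j\asymp n$, $\ell_j\asymp r$ and $u_j\asymp\varsigma^2/R$.

\subsection{Averages over the normal space}

\begin{lemma}\label{lem:harm}
Let $P$ be a fixed orthogonal projection of rank $j\ge2$, and put $Y=PZ$ and $\hat Y=Y/|Y|$. Let $B$ be a traceless symmetric tensor of even order $l\ge2$ on the range of $P$. Then, for each integer $p\ge0$,
$$
\|\ip{B,\hat Y^{\otimes l}}\|_2\lesssim\|B\|j^{-1},\qquad\big|\E[(|Y|^2/j)^p\ip{B,\hat Y^{\otimes l}}]\big|\lesssim\|B\|j^{-3/2}.
$$
\end{lemma}

\begin{proof}
The entries of $B(Y,Y,\cdot)$ are centred quadratic forms, so $\E\|B(Y,Y,\cdot)\|^2\lesssim\|B\|^2$. The first bound follows, because $|\ip{B,\hat Y^{\otimes l}}|\le\|B(\hat Y,\hat Y,\cdot)\|\le\|B\|$ and $\P(|Y|^2<j/2)\lesssim j^{-3}$.

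Since $(|Y|^2/j)^p-1\prec j^{-1/2}$, it now suffices to prove the second bound for one value of $p$. For $l=2$ and $p=1$ the expectation vanishes. For $l\ge6$ take $p=0$ and use $\|\E\hat Y^{\otimes l}\|^2\le\E\ip{\hat Y,\hat Y'}^6\lesssim j^{-3}$. For $l=4$ take $p=2$, and write $\ip{B,Y^{\otimes4}}=\sum_aY_af_a$ with $f_a=B(a,Y,Y,Y)$. By (A), $\sum_a\Var f_a\lesssim\|B\|^2$, whence $|\sum_a\Cov(Y_a,f_a)|\lesssim\sqrt j\|B\|$. As $|\E Y|\le1$, we also have
$$
\Big|\sum_a\E Y_a\,\E f_a\Big|\le\E\big[|Y|\,\|B(Y,Y,\cdot)\|\big]\lesssim\sqrt j\|B\|.\qedhere
$$
\end{proof}

Let $[f]_k$ denote the mean of $f$ over the unit sphere of the range of $P_k$.

\begin{lemma}\label{lem:avg}
For a polynomial $f$ of fixed degree on $\R^N$,
$$
\E[f^2]_k\lesssim[f^2]_0,\qquad\big\|[f]_k-[f]_0\big\|_2\lesssim j^{-1/2}\big[(f-[f]_0)^2\big]_0^{1/2}.
$$
\end{lemma}

\begin{proof}
Expand $f$ on the sphere of the range of $P_k$ into spherical harmonics $f_l(x)=\ip{B_l,x^{\otimes l}}$, where $B_l$ is traceless and $[f_l^2]_k\asymp j^{-l}\|B_l\|^2$. By the Funk--Hecke formula, the mean of $f_l$ over the subsphere orthogonal to a unit vector $y$ vanishes for odd $l$. For even $l\ge2$ it equals
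$$
\frac{(-1)^{l/2}(l-1)!!}{(j-1)(j+1)\cdots(j+l-3)}f_l(y).
$$
With $Y=P_kZ_{k+1}$ we obtain $[f]_{k+1}-[f]_k=\sum_l\ip{B_l',\hat Y^{\otimes l}}$. The sum is over even $l\ge2$, and $\|B_l'\|\lesssim[f^2]_k^{1/2}$. By Lemma \ref{lem:harm}, this increment has conditional mean $O(j^{-3/2}[f^2]_k^{1/2})$ and conditional second moment $O(j^{-2}[f^2]_k)$.

Apply this to $f^2$. Hypercontractivity on the sphere gives $[f^4]_k^{1/2}\lesssim[f^2]_k$, so $\E[f^2]_{k+1}\le(1+Cj^{-3/2})\E[f^2]_k$. This proves the first claim. For the second, apply it to $f-[f]_0$, and sum the conditional means and the martingale differences separately.
\end{proof}

\subsection{Conditional distributions of the factors}
Let $e$ be the last basis vector of $\R^N$, and write $P=P_k$. Put
$$
\beta=|Pe|^2,\quad w=\frac{Pe}{\sqrt\beta},\quad\omega=\frac{d\beta}{(j-1)(j-d\beta)},\quad\xi^\circ=\frac{|PZ|^2}j-1,\quad\zeta=\ip{w,Z}^2-1,
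$$
with $\omega=0$ if $d=0$. Also let $\xi^*=|Z|^2\mathsf B/j-1$, where $\mathsf B\sim\mathrm{Beta}(j/2,k/2)$ is independent of $Z$ (and $\mathsf B=1$ if $k=0$).

\begin{lemma}\label{lem:iso}
\begin{itemize}
\item[(a)] We have $\xi_k=(1-\omega)\xi^\circ+\omega\zeta$. If $k<r$ and $j\ge3$, then, with $\bar U=PUP$ and primes referring to $Z'$,
$$
g_k=-a_1\ip{\bar U,\bar U'}-2a_2\ip{\bar Uw,\bar U'w}+a_3\xi^\circ\xi^{\circ\prime}+a_4(\xi^\circ\zeta'+\zeta\xi^{\circ\prime})-\omega^2\zeta\zeta',
$$
where $a_1=O(j^{-2})$, $a_2=O(\omega/j)$, $a_3=O(j^{-1}+\omega^2)$ and $a_4=O(\omega/j+\omega^2)$.
\item[(b)] We have $\beta\prec j/n$, $1-\beta\prec r/n$ and $\omega\prec1/r$. Moreover,
$$
|\zeta|+|\nabla\zeta|\prec\sqrt{r/n},\qquad\xi_k-\xi^\circ\prec(rn)^{-1/2},\qquad\xi_k\prec\sqrt{u_j}.
$$
\item[(c)] For each integer $p\ge1$, $\|\E_Z(\xi^\circ)^p-\E(\xi^*)^p\|_2\lesssim j^{-1/2}n^{-3/2}$. Furthermore,
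$$
\E(\xi^*)^2=\frac{2k}{j(N+2)}+\frac\theta{N^2}\Big(1+\frac{2k}{j(N+2)}\Big),\qquad\E(\xi^*)^3=\frac\tau{N^3}+O(j^{-2}).
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\Gamma$ denote the Gram determinant. By the Cauchy--Binet formula, $(r!\cV_{n,r})^2=\Gamma(Z_1,\ldots,Z_R)-\Gamma(e,Z_1,\ldots,Z_R)$. Hence, with $m=R-k$,
$$
\E[(r!\cV_{n,r})^2|\cF_k]=(j)_m\Gamma(Z_1,\ldots,Z_k)-(j-1)_m\Gamma(e,Z_1,\ldots,Z_k)=(j)_m\Big(1-\frac{d\beta}j\Big)\Gamma(Z_1,\ldots,Z_k).
$$
Taking ratios gives the formula for $\xi_k$. With $y=PZ_{k+2}$ and $y'=PZ_{k+1}$ it also gives
$$
M_{k+2}/M_k=a_1\big(|y|^2|y'|^2-\ip{y,y'}^2\big)+a_2\big|\ip{w,y}y'-\ip{w,y'}y\big|^2,
$$
where $a_2=\omega/(j-2)$ and $j(j-1)a_1+2(j-1)a_2=1$. Centring in both arguments yields $g_k$, with $a_3=j^2a_1-(1-\omega)^2$ and $a_4=ja_2-\omega(1-\omega)$.

(b) By Jensen's inequality $(\beta/j)^p\le[\ip{\cdot,e}^{2p}]_k$, so Lemma \ref{lem:avg} gives $\beta\prec j/n$. The bound for $1-\beta$ is trivial if $r>n/2$. Otherwise it follows from $1-\beta=\sum_{i<k}\ip{P_ie,Z_{i+1}}^2/|P_iZ_{i+1}|^2$, whose terms are at most $1$ and hence $\prec1/n$.

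The ratio $\beta/(1-\beta)$ is the squared distance from the origin to the affine hull of $X_1,\ldots,X_k$. Comparing with the mean of these points gives
\begin{equation}\label{eq:dist}
(1-\beta)^{-1}\prec n/k.
\end{equation}
Now $\omega\le\min\big(\frac1m,\frac\beta{j(1-\beta)}\big)$. Using the first bound for $k\le r/2$ and the second otherwise, we get $\omega\prec1/r$. The component of $w$ in $\R^n$ has length $\sqrt{1-\beta}$. This gives the bounds for $\zeta$, and then the one for $\xi_k-\xi^\circ=\omega(\zeta-\xi^\circ)$. Finally, $\xi^\circ\prec j^{-1/2}$, and $j\xi^\circ=\tr U-\ip{I-P,U}\prec\sqrt\theta+\sqrt k$. These imply $\xi_k\prec\sqrt{u_j}$ for $r>n/2$ and $r\le n/2$, respectively.

(c) Let $f(x)=\E\ip{x,Z}^{2p}$, so that
$$
[f]_k=\frac{(2p-1)!!\;\E_Z|P_kZ|^{2p}}{j(j+2)\cdots(j+2p-2)}.
$$
Let $B$ be traceless of even order $2\le l\le2p$, and let $G$ be standard Gaussian in $\R^N$. Integration by parts shows that $\E[f(G)\ip{B,G^{\otimes l}}]$ is a constant multiple of $\E[|Z|^{2p-l}\ip{B,Z^{\otimes l}}]$. By Lemma \ref{lem:harm} this is $O(N^{p-3/2}\|B\|)$. Dividing by $\E|G|^{2p+l}$, we see that every non-constant harmonic component of $f$ has $L^2$-norm $O(N^{-3/2})$ on the sphere. Lemma \ref{lem:avg} now bounds $\E_Z(1+\xi^\circ)^p-\E(1+\xi^*)^p$, and the binomial formula gives the first claim. The other two follow by expanding $1+\xi^*=(|Z|^2/N)(N\mathsf B/j)$. Indeed, $N\mathsf B/j$ has mean $1$, variance $2k/(j(N+2))$ and third central moment $O(j^{-2})$.
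\end{proof}

\begin{lemma}\label{lem:conc}
Let $\psi$ be smooth with bounded second derivative, and let $F_k=\E_Z\psi(\xi_k)$. If $j\ge C$, then for $0\le i\le k$,
$$
\big\|F_k-\E[F_k|\cF_i]\big\|_2\lesssim\|\psi''\|_\infty\,u_j\,\ell_j^{-3/2}\sqrt{k-i}.
$$
\end{lemma}

\begin{proof}
We may assume $\|\psi''\|_\infty=1$. Write $u=u_j$ and $\ell=\ell_j$. Since $F_k$ is symmetric, the Efron--Stein inequality and (A) reduce the claim, after a shift of the index, to
\begin{equation}\label{eq:grad}
\|\nabla F_{k+1}\|_2\lesssim u\ell^{-3/2},
\end{equation}
where the gradient is taken in $X'=X_{k+1}$. Here (A) applies because $F_{k+1}$ is bounded in $X'$ and $C^1$ off an affine subspace of codimension at least $3$.

We have $1+\xi_k(Z')\ge|PZ'|^2/(2j)$, as $\omega\le1/2$. So any fixed negative moment of $1+\xi_k(Z')$ is bounded once $j$ is large. This follows from \eqref{eq:taylor} and the boundedness of the densities of low-dimensional marginals of $X$. Only finitely many moments are needed below.

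By Lemma \ref{lem:iso}, each of the last three terms of $g=g_k$ is a sum of products $af_1(Z)f_2(Z')$ with $a\prec1/(j\ell)$ and $|f_i|+|\nabla f_i|\prec1$. Also $a_2\prec1/(j\ell)$, $\|\bar U'\|\prec j$ and $|\bar U'w|\prec\sqrt j$. Let $\partial$ be the derivative in $X'$ along a unit vector $x\in\R^n$. Uniformly in $x$,
$$
\|\partial\bar U'\|\prec\sqrt j,\qquad|\partial\bar U'w|\le|\ip{w,x}||PZ'|+|\ip{w,Z'}|\prec\sqrt\ell.
$$
Therefore \eqref{eq:quad} gives
$$
\|g\|_Z\prec\frac1j+\frac1{\ell\sqrt j}\lesssim\sqrt{\frac u\ell},\qquad\sup_x\|\partial g\|_Z\prec\frac1{j\sqrt\ell}\le\frac{\sqrt u}\ell.
$$
Since $|\nabla\xi_k|\prec j^{-1/2}$, the same bounds hold for $\tilde g=g/(1+\xi_k(Z'))=\xi_{k+1}-\xi_k$. With $f=\psi'(\xi_k)-\psi'(0)$ and $q(Z')=\E_Z[fg]$ we have
$$
\partial F_{k+1}=\E_Z\big[(\psi'(\xi_k+\tilde g)-\psi'(\xi_k))\,\partial\tilde g\big]+\partial\frac{q(Z')}{1+\xi_k(Z')}.
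$$
The first term is at most $\|\tilde g\|_Z\|\partial\tilde g\|_Z$, which is of order $u\ell^{-3/2}$. For the second, $\|\E_Z[f\bar U]\|\lesssim\|f\|_Z\prec\sqrt u$. Applying \eqref{eq:quad} in $Z'$ gives $|q|+|\nabla q|\prec\sqrt u/(j\ell)\le u\ell^{-3/2}$. This proves \eqref{eq:grad}.
\end{proof}

\begin{lemma}\label{lem:low}
If $r$ is large and $k\ge r/2$, then $\P(v_k\le cu_j)\lesssim\ell_j^{-2}$.
\end{lemma}

\begin{proof}
If $r>n/2$, then $\E(\xi^*)^2\gtrsim1/j$, and the claim follows from Lemma \ref{lem:iso}(b),(c) and Markov's inequality. Let $r\le n/2$. By orthogonality of the Hoeffding decomposition and Lemma \ref{lem:hoeff},
$$
\E[M_k^2v_k]=\E(M_{k+1}-M_k)^2\ge\|h_1\|_2^2+k\|h_2\|_2^2\gtrsim u_j.
$$
From $\omega\le1/m$ we get $v_i\lesssim1/n+(R-i)^{-2}$ almost surely. As $\E_Z(1+\xi_i)^4\le1+Cv_i$, this implies $\E M_k^4\lesssim1$, and so $\|v_k\|_2\gtrsim u_j$. Lemma \ref{lem:conc} gives $\|v_k-\E v_k\|_2\lesssim u_j/r$. Chebyshev's inequality completes the proof.
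\end{proof}

For the last factors, moments do not suffice. Put $\varphi_k(z)=\E_Z(1+\xi_k)^z$, and let $\chi_j^2$ be a chi-squared variable with $j$ degrees of freedom.

\begin{lemma}\label{lem:chi}
If $|\operatorname{Re}z|\le1/8$, then $\E|\varphi_k(z)-\E(\chi_j^2/j)^z|\lesssim|z|(1+|z|)^2j^Cn^{-c}$.
\end{lemma}

\begin{proof}
Let $q,q'$ be non-negative quadratic polynomials in a log-concave vector, with means in $[1,2]$. The inequality $|\log(q/q')|\le8(|q-q'|/\min(q,q'))^{1/8}$, together with (B) and H\"older's inequality, gives $\E|q^z-q'^z|\lesssim|z|\|q-q'\|_2^{1/8}$. In view of Lemma \ref{lem:iso}(b), it is therefore enough to compare $\E_Zf(PZ)$ with the mean of $f(PG)$. Here $G$ is standard Gaussian in $\R^N$ and $f(y)=(|y|^2/j+n^{-1/10})^z$. On the range of $P$, the derivatives of $f$ of orders $1$ to $3$ have norm at most $D=C|z|(1+|z|)^2j^Cn^{2/5}$. Since $|PZ-PX|=\sqrt\beta\prec\sqrt{j/n}$, we may replace $PZ$ by $PX$, viewing $\R^n$ as a subspace of $\R^N$.

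Extend the Stein kernel $\mathsf T$ by zero. Write its symmetric part as $sI+A$ with $\tr A=0$. With $Y_t=\sqrt tPX+\sqrt{1-t}PG$, conditionally on $P$,
$$
\frac{\mathrm d}{\mathrm dt}\E f(Y_t)=\tfrac12\E\ip{PAP,\nabla^2f(Y_t)}+\tfrac12\E[(s-1)F],\qquad F=\tr P\nabla^2f(Y_t).
$$
The kernel $\mathsf T$ is independent of $P$, and $j(j+2)[\ip{Ax,x}^2]_k=2\|PAP\|^2+(\tr PA)^2$. So Lemma \ref{lem:avg} gives $\E\|PAP\|^2\lesssim(j/n)^2\E\|A\|^2\lesssim j^2/n$. Applied to linear functions, it gives $\E\|\mathsf TP\|^2\lesssim j$. Moreover, by (D),
$$
N\,\E[(s-1)F]=\E[(|X|^2-N)F]-\E\ip{X,\mathsf TP\nabla F}.
$$
After averaging over $P$, the modulus of the derivative is thus $O(Dj^Cn^{-1/2})$. Integration over $t\in[0,1]$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:be}}
Since $n/(d+1)\le r$, part (a) is trivial for bounded $r$. For large $r$ it follows from (b). So let $r$ be large. Put $\eta_k=\log(1+\xi_k(Z_{k+1}))$ and $S=\log W=\sum_k\eta_k$. Let $S^*$ be a sum of independent variables with the same laws as the $\eta_k$. Define
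$$
\Lambda=\log\frac{2n}{d+1}\lesssim\log r,\qquad\Delta=\ell_{d+1},\qquad b=\frac1{\sqrt r}+\frac1\Delta,\qquad\rho^2=\sum_ju_j.
$$
Then $\eps_{n,r}\asymp b\Lambda^{-3/2}$ and $\rho^2\asymp u_{d+1}\Delta\Lambda$. In particular, $\rho^2\asymp\Lambda$ if $r>n/2$, and $\rho^2\lesssim r/n$ otherwise.

Call $k$ \emph{good} if $k\ge r/2$ and $j\ge\sqrt n$. The good indices carry a fixed proportion of the sum $\rho^2$. By \eqref{eq:taylor}, $\eta_k\prec\sqrt{u_j}$ and $\Var\eta_k=\E v_k+O(u_j^{3/2})$. By Lemma \ref{lem:low} this is $\asymp u_j$ for good $k$. Hence $\Var S^*\asymp\rho^2$.

\medskip\noindent\emph{Step 1: comparison with independent summands.} We claim that there are absolute constants $p$ and $c_1>0$ such that, with $s=|t|\rho$,
\begin{equation}\label{eq:cf}
|\E e^{\ii tS}-\E e^{\ii tS^*}|\le\sum_k\E|\varphi_k(\ii t)-\E\varphi_k(\ii t)|\lesssim s(1+s)^pr^{-c_1}b.
\end{equation}
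The first inequality follows by telescoping. For the second, let $\psi(x)=e^{\ii tL(x)}$, where $L$ is smooth, compactly supported, and equal to $\log(1+x)$ on $[-\frac12,\frac12]$. Then $\|\psi^{(l)}\|_\infty\lesssim|t|(1+|t|)^{l-1}$. By \eqref{eq:taylor}, replacing $\varphi_k(\ii t)$ by $\E_Z\psi(\xi_k)$ costs $O(|t|j^{-10})$ in $L^1$; any other fixed power of $j^{-1}$ is also available.

If $r\le n/2$, Lemma \ref{lem:conc} bounds the sum by $C(|t|+t^2)\rho^2/r\lesssim s(1+s)/r$, as required.

Let $r>n/2$, so that $|t|\lesssim s$. Choose $\iota\in(0,\frac1{20})$ so small that $\sum_{j<n^\iota}j^Cn^{-c}\lesssim n^{-2\iota}$ for the constants of Lemma \ref{lem:chi}. We split the sum into three ranges.
\begin{itemize}
\item Indices $j<n^\iota$ occur only if $b\ge n^{-\iota}$. By Lemma \ref{lem:chi} they contribute $O(s(1+s)^2n^{-\iota}b)$.
\item For $n^\iota\le j<n^{0.9}$ we replace $\xi_k$ by $\xi^\circ$. Both are centred, so Lemma \ref{lem:iso}(b) bounds the cost by $C\|\psi''\|_\infty n^{-1}j^{-1/2}$. These costs sum to $O(\|\psi''\|_\infty n^{-0.55})$. Next expand $\psi$ at $0$ with a remainder of order $p$, and apply Lemma \ref{lem:iso}(c). The result is at most $Cs(1+s)^p\sum_j(j^{-1/2}n^{-3/2}+j^{-p/2})$. For $p$ large the last sum is $O(1/n)$.
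\item For $j\ge n^{0.9}$, Lemma \ref{lem:conc} gives $C\|\psi''\|_\infty\sum_j\sqrt n\,j^{-5/2}\lesssim\|\psi''\|_\infty n^{-0.85}$.
\end{itemize}
This proves \eqref{eq:cf}. Fix $\delta\in(0,\frac1{100})$ with $(p+1)\delta\le c_1/2$.

\medskip\noindent\emph{Step 2: cumulants.} Write $c^l[\,\cdot\,]$ for the $l$th cumulant. Clearly $\E S=\E S^*$. Since $\E[\eta_k|\cF_k]\prec u_j$, Burkholder's inequality gives $(S-\E S)/\rho\prec1+\rho\lesssim\sqrt\Lambda$. The same holds for $S^*$. The characteristic functions of these two variables differ by $O(r^{-c_1}b)$ on $[-1,1]$, and their derivatives of any fixed order $l$ are $O(\Lambda^{l/2})$. Since $b\ge r^{-1/2}$, the Landau--Kolmogorov interpolation inequality with $l$ large yields
\begin{equation}\label{eq:cum}
c^i[S]=c^i[S^*]+O(\rho^ir^{-c}b),\qquad i=2,3.
\end{equation}
By \eqref{eq:taylor}, $c^3[\eta_k]=\E\xi_k^3+O(u_j^2)$. So Lemma \ref{lem:iso} gives
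\begin{equation}\label{eq:third}
c^3[S^*]=\frac{R\tau}{N^3}+O\Big(\sum_j\frac1{j^2}+\frac1{\sqrt{rn}}\sum_j\frac1j\Big).
\end{equation}
For $r>n/2$ this is $O(b)$. For $r\le n/2$ we use instead $|c^3[S^*]|\lesssim\sum_ju_j^{3/2}\lesssim\rho^3/\sqrt r$. In both cases $|\kappa|\lesssim\eps_{n,r}$.

\medskip\noindent\emph{Step 3: frequencies $|t|\rho\le r^\delta$.} Let $\varphi^*$ and $\kappa^*$ be the characteristic function and the third moment of the standardized $S^*$. Its fourth Lyapunov ratio is at most $C\rho^{-4}\sum_ju_j^2\lesssim L_4:=1/(\Delta\Lambda^2)$. The classical expansion for independent summands \cite[Chapter VI]{Petrov} gives
$$
\Big|\varphi^*(x)-e^{-x^2/2}\Big(1+\frac{\kappa^*}6(\ii x)^3\Big)\Big|\lesssim L_4(x^4+x^8)e^{-x^2/4},\qquad|x|\le cL_4^{-1/4}.
$$
For good $k$ and $|t|\rho\le r^\delta$ the number $t^2u_j$ is small, so $|\E e^{\ii t\eta_k}|\le e^{-ct^2u_j}$. Hence $|\varphi^*(x)|\le e^{-cx^2}$ in the whole range. Together with \eqref{eq:cf}, this shows that these frequencies contribute $O(L_4+r^{-c}b)$ to Esseen's smoothing integral.

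\medskip\noindent\emph{Step 4: higher frequencies.} We cut the smoothing integral at $|t|\rho=r^{\delta/2}/b$. If $\Delta\le r^{\delta/2}$, Step 3 already covers this range. So assume $\Delta>r^{\delta/2}$. It suffices to prove
\begin{equation}\label{eq:high}
|\E e^{\ii tS}|\lesssim r^{-c}/\Delta\qquad\text{for }r^\delta\le|t|\rho\le r^{1/2+\delta}.
\end{equation}
We use the following consequence of $1-|\varphi(2t)|^2\le4(1-|\varphi(t)|^2)$. If a characteristic function satisfies $|\varphi|\le\frac12$ on $[t_0,2t_0]$, then $|\varphi(t)|\le1-c(t/t_0)^2$ for $|t|\le t_0$. Put $u=u_{d+1}$.

Suppose first that $t^2u\le\Delta^{1/10}$. Let $q=\lceil(\log r)^2/\min(1,t^2u)\rceil$. Since $t^2u\Delta\gtrsim r^{2\delta}/\Lambda$, we have $q\le\Delta r^{-\delta/3}$. For the last $q$ indices, $k\ge r/2$, $u_j\asymp u$ and $\ell_j\asymp\Delta$. Condition on $\mathcal G=\cF_{R-q}$ and telescope over these indices. Lemma \ref{lem:conc} gives
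$$
|\E e^{\ii tS}|\le\E\prod_{k=R-q}^r\big|\E[\varphi_k(\ii t)|\mathcal G]\big|+Cq^{3/2}t^2u\,\Delta^{-3/2}+C\Delta^{-2}.
$$
The middle term is $O((\log r)^2r^{-\delta/6}/\Delta)$ if $t^2u\le1$, and $O((\log r)^3\Delta^{-1.4})$ otherwise.

To bound the product, note that by (B) and \eqref{eq:taylor},
$$
|\varphi_k(\ii x)|\lesssim(x^2v_k)^{-1/4}+|x|v_k.
$$
On the event $\Omega_k=\{cu\le v_k\le u\Delta^{1/10}\}$ we thus have $|\varphi_k(\ii x)|\le\frac12$ for $C\le x^2u\le\Delta^{1/10}$, because $u\lesssim1/\Delta$. Hence $|\varphi_k(\ii t)|\le1-c\min(1,t^2u)$ on $\Omega_k$. Lemmas \ref{lem:iso}(b) and \ref{lem:low} give $\P(\Omega_k^c)\lesssim\Delta^{-2}$. So, outside an event of probability $O(q\Delta^{-2})$, we have $\P(\Omega_k|\mathcal G)\ge\frac12$ for all $q$ indices. The product is then at most $e^{-c(\log r)^2}$, and \eqref{eq:high} follows.

Now suppose that $t^2u>\Delta^{1/10}$. Then $\Delta^{1.1}\lesssim r^{1+2\delta}$. This forces $r>n/2$, $d\asymp\Delta\le n^{0.95}$ and $t^2\gtrsim d^{1.1}$. Condition on all but the last $d$ vertices. Let $Y_1,\ldots,Y_d$ be the perpendiculars from the affine hull of the fixed vertices to the remaining ones. They are independent, and each is a translate of an isotropic log-concave vector in dimension $2d$. By Lemma \ref{lem:iso}(b) and \eqref{eq:dist}, the translation has squared length $\beta/(1-\beta)\prec d/n$. By (C), outside an event of probability $O(n^{-2})$ their density $f$ satisfies $f(0)\ge e^{-Cd}\sup f$.

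Condition also on the directions $y_i=Y_i/|Y_i|$. Then $S$ is a constant plus $2\sum_i\log|Y_i|$. The terms are independent, and $\log|Y_i|$ has a unimodal density proportional to $h(x)=e^{2dx}f(e^xy_i)$. Log-concavity and the bound on $f(0)$ give $h(x-x')\ge ch(x)$ for $0\le x'\le1/d$. So this density is $O(d)$, and by unimodality its Fourier transform is $O(d/|t|)$. The conditional characteristic function of $S$ is therefore at most
$$
\big(1-c\min(1,t^2/d^2)\big)^d\le e^{-cd^{1/10}}.
$$
This completes the proof of \eqref{eq:high}.

\medskip\noindent\emph{Step 5: proof of (b).} Esseen's inequality and \eqref{eq:cum} give the expansion in (b) with remainder $O(L_4+r^{-c}b)$. If $\Delta\ge r^{3/4}$, then $L_4\lesssim r^{-1/4}b$. Otherwise $\Lambda=\log(2r/\Delta)\gtrsim\log r$. In both cases the remainder is $O(\eps_{n,r}/\sqrt{\log r})$.

\medskip\noindent\emph{Step 6: proof of (c).} By (b) it suffices to find a density with $|\kappa|\gtrsim\eps_{n,r}$. Let $X$ be a standard Gaussian vector conditioned on $\{|x|^2\le n\}$ and rescaled to be isotropic. Then $(|X|^2-n)/\sqrt{2n}$ converges, with all moments, to $\E|\mathcal N|-|\mathcal N|$. Hence $\tau\le-cn^{3/2}$. If $d+1\ge C_1\sqrt n$ with $C_1$ large, the first term of \eqref{eq:third} dominates, and $|\kappa|\gtrsim r^{-1/2}\Lambda^{-3/2}\asymp\eps_{n,r}$.

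If $d+1<C_1\sqrt n$, take the Gaussian model. There, by Miles' representation (see \cite[Section 2]{GKT}),
\begin{equation}\label{eq:gauss}
(r!\cV_{n,r})^2\overset d=(r+1)\prod_{j=d+1}^n\chi_j^2
\end{equation}
with independent factors. Since $c^3[\log\chi_j^2]=-16\sum_{i\ge0}(j+2i)^{-3}\le-4/j^2$, we get $|\kappa|\gtrsim(d+1)^{-1}\Lambda^{-3/2}\asymp\eps_{n,r}$. \qed

\section{Mod-Gaussian convergence and moderate deviations}

Let $\cL_{n,r}^{\rm G}$ be the log-volume in the Gaussian model. Near the origin, the moment generating function of $\cL_{n,r}$ depends on the density only through $\theta=\Var|X|^2$, up to a polynomially small error.

\begin{theorem}[Comparison with the Gaussian model]\label{thm:mod}
For every isotropic log-concave density on $\R^n$, all $1\le r\le n$ and all complex $z$ with $|z|\le c$,
$$
\E e^{z\cL_{n,r}}=\E e^{z\cL_{n,r}^{\rm G}}\,\exp\Big(z(z-2)\frac{r(\theta-2n)}{8n^2}\Big)\big(1+O(n^{-c})\big).
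$$
\end{theorem}

\begin{proof}
Let $a_j=\E(\chi_j^2/j)^z\exp\big(z(z-1)\frac{\theta-2n}{2n^2}\big)$, so that $a_j=1+O(|z|/j)$. The value of $\E\cV_{n,r}^2$ is the same for all isotropic densities. By \eqref{eq:gauss}, it therefore suffices to show that $\E W^z=(1+O(n^{-c}))\prod_{j=d+1}^Na_j$, and then to replace $z$ by $z/2$.

By Taylor's formula and (B), $\varphi_k(z)=1+\frac12z(z-1)v_k+O(v_k^{3/2})$. So Lemma \ref{lem:iso} gives $\E|\varphi_k(z)-a_j|\lesssim j^{-3/2}+(jrn)^{-1/2}$. We use this for $j\ge n^\iota$ and Lemma \ref{lem:chi} for $j<n^\iota$. Then $D=\sum_k|\varphi_k(z)-a_j|$ has mean $O(n^{-c})$. Since $v_k\lesssim1/(R-k)$, we also have $D\lesssim\log(2n)$ almost surely. Hence $\|D\|_2\lesssim n^{-c_2}$ with an absolute $c_2>0$. Telescoping gives
$$
\Big|\frac{\E W^z}{\prod_ja_j}-1\Big|\lesssim n^{C|z|}\,\E\Big[D\max_kM_k^{x}\Big],\qquad x=\operatorname{Re}z.
$$
If $x\ge0$, Doob's maximal inequality gives $\E\max_kM_k^{2x}\lesssim1$. If $x<0$, then $M_k^x$ is a submartingale and $\varphi_k(2x)\le1+C|x|v_k$. In this case $\E\max_kM_k^{2x}\le4\E W^{2x}\lesssim n^{C|z|}$. The Cauchy--Schwarz inequality completes the proof when $|z|$ is small enough.
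\end{proof}

In particular, the mod-Gaussian convergence proved in \cite[Section 4]{GKT} for the Gaussian model with $n-r=o(n)$ holds on the disc $|z|\le c$ for all isotropic log-concave densities. The limiting functions are unchanged. One only has to add $r(\theta-2n)/(4n^2)$ to the variance parameter and subtract it from the centring.

\begin{corollary}[Moderate deviations and the universal constant]
\begin{itemize}
\item[(a)] Consider isotropic log-concave densities, and let $n-r=o(n)$. Suppose that $a_n\to\infty$ and $a_n^2=o(\log\frac n{n-r+1})$. Then $(\cL_{n,r}-\E\cL_{n,r})/(a_n\sqrt{\Var\cL_{n,r}})$ satisfies a large deviation principle with speed $a_n^2$ and rate function $x^2/2$.
\item[(b)] Uniformly over all log-concave densities on $\R^n$, with $\zeta$ the Riemann zeta function,
$$
\sup_x|F_{n,n}(x)-\Phi(x)|=\frac{8\zeta(2)+7\zeta(3)}{24\sqrt\pi}(\log n)^{-3/2}+O\big((\log n)^{-2}\big).
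$$
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:mod}, \eqref{eq:gauss} and Cauchy's estimates, the third derivative of $\log\E e^{z\cL_{n,r}}$ is bounded on a fixed disc around $0$. Also $\Var\cL_{n,r}=\frac12\log\frac n{n-r+1}+O(1)$. Part (a) now follows from the G\"artner--Ellis theorem.

For $r=n$ the same estimates give $\Var(2\cL_{n,n})=2\log n+O(1)$ and
$$
c^3[2\cL_{n,n}]=-16\sum_{j\ge1}\sum_{i\ge0}(j+2i)^{-3}+O(n^{-c})=-8\zeta(2)-7\zeta(3)+O(n^{-c}).
$$
The maximum of $|1-x^2|\Phi'(x)$ is $1/\sqrt{2\pi}$. Part (b) thus follows from Theorem \ref{thm:be}(b).
\end{proof}

\end{document}
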